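\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[totalheight=24cm,totalwidth=17cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
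\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\be}{\mathbf e}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}

\title{Conditional Independence Ideals with Hidden Variables:\\ Prime Decomposition and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection axiom with hidden variables leads to the ideal generated by the $t$-minors of the row slices and the $s$-minors of the column slices of an $n\times k\times l$ tensor. For $s=t=n$ we prove that this ideal is radical, list its minimal primes, give generators for each of them, and show that the components have rational singularities. We prove the same for the circuit ideal of every tame paving matroid. This turns Liwski's set-theoretic decomposition, which was explicit for $n=3$, into an explicit prime decomposition for all $n$. We then show that, apart from the binomial case $s=t=2$, every other choice of $(s,t,n)$ obeys Murphy's law as $k$ and $l$ grow. In particular, the ideal is radical for all $k,l$ if and only if $s=t\in\{2,n\}$.
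\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Motivation}

This paper is about the decomposition of a family of determinantal ideals from algebraic statistics. We first describe the ideals and the matroids attached to them.

\medskip\noindent\textbf{\large Conditional independence ideals.}\medskip

Let $Y_0,Y_1,Y_2$ be observed random variables with $n,k,l$ states, and let $H_1,H_2$ be hidden variables with $s-1$ and $t-1$ states. The conditional independence (CI) statements
\[
Y_0\indep Y_1\mid\{Y_2,H_1\},\qquad Y_0\indep Y_2\mid\{Y_1,H_2\}
\]
bound the ranks of the slices of the observed probability table. We write $I_m(A)$ for the ideal of $m$-minors of a matrix $A$, and $A_F$ for the submatrix with columns in $F$.

\begin{definition}
Let $2\le s,t\le n$, $k\ge s$ and $l\ge t$. Let $X$ be a matrix of indeterminates with $n$ rows, whose columns are indexed by the grid $[k]\times[l]$. The rows and columns of the grid are $R_i=\{i\}\times[l]$ and $C_j=[k]\times\{j\}$. The \emph{CI ideal} is
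\[
I_{\Delta^{s,t}}=\sum_{i\in[k]}I_t(X_{R_i})+\sum_{j\in[l]}I_s(X_{C_j})\subset\CC[X],
\]
and $V_{\Delta^{s,t}}$ is its zero set.
\end{definition}

\begin{question}\label{q:main}
What are the irreducible components of $V_{\Delta^{s,t}}$, what are their ideals, and is $I_{\Delta^{s,t}}$ the intersection of these ideals?
\end{question}

The components are asked for in \cite{CGMM,Liw}. The closest earlier results are the following.
\begin{itemize}
\item For $s=t=2$, Fink \cite{Fink} proved that the ideal is radical and found its minimal primes.
\item For $s=2$, the cases $t=l$, $t=3$ and $k=2$ are studied in \cite{CMR,CMM,ADF,AALMS}. In \cite{CMM,AALMS} the components are related to point and line configurations and to vector configurations with prescribed flats.
\item For $s=t=n=k=3$ and $l=4$, the ideal was decomposed by computer in \cite{PS}, and the components were explained geometrically in \cite{CMaM}.
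\item For $s=t=n$, Liwski \cite{Liw} decomposed the \emph{variety} in terms of liftability of matroids, and made the decomposition explicit for $n=3$.
\item If $s$, $t$ and $n$ may grow, every matroid is a restriction of a matroid that is dependent for some $\Delta^{s,t}$ \cite{CGMM}.
\end{itemize}

\medskip\noindent\textbf{\large Matroids.}\medskip

Let $M$ be a matroid of rank at most $n$ on a set $E$, and let $X$ now have columns indexed by $E$. The \emph{matroid variety} $V_M\subset(\CC^n)^E$ is the Zariski closure of the set of realizations of $M$, and $I_M$ is its ideal. The \emph{circuit ideal} is $I_{\cC(M)}=\sum_C I_{|C|}(X_C)$, summed over the circuits $C$.

A matroid of rank $n$ is \emph{paving} if all its circuits have at least $n$ elements. Its \emph{dependent hyperplanes} are its flats of rank $n-1$ with at least $n$ elements. It is \emph{tame} if no element lies in three dependent hyperplanes. For $n\ge3$, the ideal $I_{\Delta^{n,n}}$ is the circuit ideal of the tame paving matroid $G_{k,l}$ whose dependent hyperplanes are the rows and columns of the grid.

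The main theorem of \cite{Liw} says that, for a tame paving matroid $M$, the components of the zero set of $I_{\cC(M)}$ are matroid varieties $V_{M(\cQ)}$. They are indexed by the ``nice'' partitions $\cQ$ of the dependent hyperplanes, whose definition involves liftability. Dewar, Liwski, Lundqvist and Mohammadi \cite{DLLM} have since characterized liftability of paving matroids combinatorially, using Whiteley's scene analysis \cite{Whi}. Liwski and Mohammadi \cite{LM} found generators of $I_M$ up to radical. All three results are set-theoretic.

\medskip\noindent\textbf{\large Our contributions.}\medskip

We determine the ideals themselves. A tame paving matroid $M$ has a graph $G_M$ whose vertices are the dependent hyperplanes, with one edge for each element that lies in two of them. Call a partition of the vertices \emph{admissible} if
\begin{itemize}
\item[(A1)] the subgraph induced on each block contains $n-1$ edge-disjoint spanning trees, and
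\item[(A2)] no dependent hyperplane is contained in the union of the members of a block other than its own.
\end{itemize}

\begin{mainthm}[Theorems \ref{thm:main} and \ref{thm:decomp}]\label{A}
The circuit ideal of a tame paving matroid $M$ of rank $n\ge3$ is radical, with irredundant prime decomposition
\[
I_{\cC(M)}=\bigcap_{\cQ\ \mathrm{admissible}}I_{M(\cQ)}.
\]
Each $I_{M(\cQ)}$ is generated by $n$-minors and the lifting polynomials \eqref{eq:Theta} of $G_M/\cQ$. Each $V_{M(\cQ)}$ has rational singularities, so it is normal and Cohen--Macaulay.
\end{mainthm}

Condition (A2) is taken from \cite{Liw}. Condition (A1) is the form that non-liftability takes for graphs, and it is classical in rigidity theory \cite{Tay,WW}. The new assertions are radicality, the exact generators, and the statement on singularities. For grids we obtain a full answer to Question~\ref{q:main} when $s=t=n$.

\begin{mainthm}[Theorem \ref{thm:grid}]\label{B}
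Let $k,l\ge n\ge3$. Then $I_{\Delta^{n,n}}=\bigcap_\cQ I_{G_{k,l}(\cQ)}$ is an irredundant prime decomposition, where $\cQ$ runs over the partitions of the rows and columns such that every block, with $a$ rows and $b$ columns say, satisfies
\[
ab\ge(n-1)(a+b-1),\qquad\text{and either }(a,b)=(k,l)\text{ or both }a<k\text{ and }b<l.
\]
\end{mainthm}

One would like such a theorem for all $(s,t,n)$. We prove that it fails for every triple that remains.

\begin{mainthm}[Section \ref{sec:univ}]\label{C}
Fix $2\le s,t\le n$ with $(s,t)\ne(2,2),(n,n)$. Let $\cX$ be an affine scheme of finite type over $\QQ$, and let $z\in\cX(\CC)$. For all sufficiently large $k$ and $l$, some open subscheme of $\Spec\QQ[X]/I_{\Delta^{s,t}}$ is isomorphic to an open subscheme of some $\cX\times\mathbb A^N$ whose image in $\cX$ contains $z$.
\end{mainthm}

Thus every singularity type over $\QQ$ occurs, and every irreducible variety over $\overline\QQ$ is stably birational to a component. Together, the theorems give a dichotomy.

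\begin{mainthm}[Section \ref{sec:univ}]\label{D}
For fixed $2\le s,t\le n$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $s=t\in\{2,n\}$;
\item[\rm(b)] $I_{\Delta^{s,t}}$ is radical for all $k,l$;
\item[\rm(c)] all components of $V_{\Delta^{s,t}}$ are rational, for all $k,l$;
\item[\rm(d)] all components of $V_{\Delta^{s,t}}$ are matroid varieties, for all $k,l$.
\end{itemize}
\end{mainthm}

Tameness in Theorem~\ref{A} is sharp as well: universality appears once elements may lie in three dependent hyperplanes (Proposition~\ref{prop:three}). Theorem~\ref{C} concerns large grids. It does not exclude explicit answers for small $k$ or $l$, such as those in \cite{CMR,AALMS}.

\medskip\noindent\textbf{Outline.} Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:inc} introduces lifting polynomials and a scheme that records the hyperplanes along with the vectors. Sections~\ref{sec:circ} and~\ref{sec:grid} decompose circuit ideals and CI ideals. Section~\ref{sec:univ} proves universality. Section~\ref{sec:proof} contains the cohomological proof of Theorem~\ref{thm:main}.

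\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$ and $W=\CC^n$. Points of $W^E$ are written $\gamma=(\gamma_e)_{e\in E}$, and $S=\CC[X]$ is the coordinate ring of $W^E$.

\subsection{Graphs and quasi-paving matroids}

\begin{definition}
A \emph{graph} $G$ consists of a finite set $\cL$ of vertices and a finite set $E$ of elements, each element having at most two distinct \emph{ends} in $\cL$. An element with two ends is a \emph{link}. We write $E_v$ for the set of elements with end $v$, and $E[Q]$ for the set of links with both ends in $Q\subseteq\cL$. We put
\[
I_G=\sum_{v\in\cL}I_n(X_{E_v}).
\]
For a partition $\cQ$ of $\cL$, the graph $G/\cQ$ has the blocks as vertices and the same elements as $G$. The ends of $e$ in $G/\cQ$ are the blocks containing its ends in $G$. So a link inside a block becomes an element with one end.
\end{definition}

The \emph{quasi-paving matroid} $N_G$ on $E$ was introduced in \cite{Liw}. Its circuits are the minimal sets among
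\begin{itemize}
\item the sets of $n-1$ links with the same two ends,
\item the $n$-subsets of the sets $E_v$, and
\item the $(n+1)$-subsets of $E$.
\end{itemize}
For a tame paving matroid $M$ of rank $n$, let $G_M$ be the graph whose sets $E_v$ are the dependent hyperplanes. Then $I_{\cC(M)}=I_{G_M}$ and $M=N_{G_M}$. As in \cite{Liw}, we set $M(\cQ)=N_{G_M/\cQ}$.

\subsection{Results from the literature}

\begin{itemize}
\item[(F1)] (Rado; see \cite[Chapter 11]{Oxley}.) General vectors $\gamma_e$ in subspaces $D_e$, $e\in B$, are independent if and only if $\dim\sum_{e\in B'}D_e\ge|B'|$ for all $B'\subseteq B$.

\item[(F2)] (Tutte, Nash-Williams; see \cite[Chapter 2]{Diestel}.) A graph has $h$ edge-disjoint spanning trees if and only if every partition of its vertices into $m$ blocks has at least $h(m-1)$ links between different blocks.

\item[(F3)] (Conca, De Negri and Gorla \cite[Main Theorem, 1.6, 1.7, 1.16]{CDG}.) An ideal in a standard multigraded polynomial ring is \emph{Cartwright--Sturmfels} if it has the multigraded Hilbert series of a radical Borel-fixed ideal. Such ideals are radical. The property is preserved by adjoining variables, by passing to the quotient ring by a multigraded linear form, and by taking the colon with such a form. Moreover, let $A$ be an $m\times m'$ matrix with $m\le m'$, whose columns consist of linear forms in disjoint sets of variables. Then $I_m(A)$ is radical.

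\item[(F4)] (Brion \cite[Theorem 1 and Remark 3]{Brion}; see also \cite{Larson}.) An irreducible subvariety of a product of complex projective spaces whose multidegrees are all $0$ or $1$ has rational singularities. (Kov\'acs \cite[Theorem 1]{Kov}.) If $\pi:Y\to V$ is a morphism of complex varieties, $Y$ has rational singularities and $R\pi_*\cO_Y=\cO_V$, then $V$ has rational singularities.

\item[(F5)] (Kempf; see \cite[Section 6.1]{Wey}.) Let $Z\subset\PP(W^*)\times W^F$ be defined by $f(\gamma_e)=0$ for $e\in F$. Then $H^0(Z,\cO)=\CC[X_F]/I_n(X_F)$, and $H^j(Z,\cO)=0$ for $j>0$.

\item[(F6)] (Mn\"ev's theorem, in the form of Lafforgue \cite[Th\'eor\`eme I.14]{Laf}; see also \cite{LV}.) For every affine scheme $\cX$ of finite type over $\QQ$ there is a simple matroid of rank three whose realization scheme $\cR\subset(\PP^2)^m$ is isomorphic to $\mathrm{PGL}_3\times\mathcal U$. Here $\mathcal U$ is an open subscheme of some $\cX\times\mathbb A^N$ that maps onto $\cX$. The scheme $\cR$ is defined by the vanishing of the determinants of the dependent triples and the invertibility of the other determinants.
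\end{itemize}

\section{Lifting polynomials and incidence schemes}\label{sec:inc}

\subsection{Lifting polynomials}

Let $H$ be a vector space of dimension $h$, and let $Q$ be a nonempty set of vertices of $G$. For $x\in H^{E[Q]}$, consider the following linear system in unknowns $u_v\in H^*$, $v\in Q$:
\begin{equation}\label{eq:system}
(u_v-u_w)(x_e)=0\qquad\text{for each link $e$ with ends $v,w$.}
\end{equation}
Let $\Lambda_Q\subseteq H^{E[Q]}$ be the set of $x$ for which there is a solution in which the $u_v$ are not all equal. Let $\mathfrak a_Q$ be the ideal of $\Lambda_Q$. It is stable under $\mathrm{GL}(H)$.

Choose a basis of $H$ and a vertex $v_0\in Q$, and set $u_{v_0}=0$. The coefficient matrix of \eqref{eq:system} has $h(|Q|-1)$ rows and one column for each link. For $T\subseteq E[Q]$ of size $h(|Q|-1)$, let $\theta_{Q,T}(x)$ be the minor with columns $T$. If $|Q|=1$, then $T=\emptyset$ and $\theta_{Q,T}=1$. These minors are the pure conditions of White and Whiteley \cite{WW}, and the proof of (ii) below is theirs.

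\begin{lemma}\label{lem:trees}
\textup{(i)} The $\theta_{Q,T}$ generate $\mathfrak a_Q$.

\textup{(ii)} We have $\theta_{Q,T}\ne0$ if and only if $T$ is a disjoint union of $h$ spanning trees of $Q$.
\end{lemma}

\begin{proof}
The common zeros of the minors form $\Lambda_Q$, and the column of $e$ is linear in $x_e$. So (i) follows from (F3). For (ii), group the rows by the $h$ coordinates and use the Laplace expansion:
\[
\theta_{Q,T}=\sum_{T=T^1\sqcup\dots\sqcup T^h}\pm\prod_{i=1}^h\Big(\det(D_{T^i})\prod_{e\in T^i}x_{e,i}\Big).
\]
Here each $T^i$ has size $|Q|-1$, and $D$ is the oriented incidence matrix without the row $v_0$. The monomials are distinct, and $\det D_{T^i}\ne0$ exactly when $T^i$ is a spanning tree.
\end{proof}

Now take $h=n-1$. Grouping the rows by vertices instead gives
\[
\theta_{Q,T}(x)=\sum\pm\prod_{v\in Q\setminus\{v_0\}}\det(x_e:e\in T_v),
\]
summed over the partitions of $T$ into sets $T_v\subseteq E_v$ of size $n-1$. For $q\in W$, define the \emph{lifting polynomial} by the same sum with the same signs:
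\begin{equation}\label{eq:Theta}
\Theta_{Q,T}(\gamma;q)=\sum\pm\prod_{v\in Q\setminus\{v_0\}}\det\big((\gamma_e:e\in T_v),\,q\big).
\end{equation}
Polynomials expressing liftability from a vector $q$ were used in \cite{CMaM,LM}. We need two properties of \eqref{eq:Theta}. First, for $q\ne0$ it is, up to a nonzero constant, $\theta_{Q,T}$ evaluated on the images of the $\gamma_e$ in $W/\CC q$. Second, if all $\gamma_e$ with $e\in T$ lie in $H=\ker f$, then
\begin{equation}\label{eq:restrict}
\Theta_{Q,T}(\gamma;q)=f(q)^{|Q|-1}\,\theta_{Q,T}(\gamma),
\end{equation}
where $\theta_{Q,T}$ is computed with the volume form on $H$ determined by $f$.

\subsection{The incidence scheme}

Let $P=\PP(W^*)^\cL$ be the space of tuples of hyperplanes $H_v=\ker f_v$. Define $Z_G\subset P\times W^E$ by the equations
\[
f_v(\gamma_e)=0\qquad(v\in\cL,\ e\in E_v).
\]
The projection $\pi:Z_G\to W^E$ is proper, and its image is the zero set of $I_G$.

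For a partition $\cQ$ of $\cL$, let $P_\cQ\subseteq P$ be the closed set where $H_v$ is constant on each block. Let $P^\circ_\cQ\subseteq P_\cQ$ be the open set where different blocks have different hyperplanes. The strata $P^\circ_\cQ$ partition $P$, and over each of them $Z_G$ is a vector bundle.

Let $Y_G$ be the closure of the bundle over the open stratum, with its reduced structure. The closure of the bundle over $P^\circ_\cQ$ is then $Y_{G/\cQ}$. So, as a set, $Z_G$ is the union of the irreducible varieties $Y_{G/\cQ}$.

We will use the following charts. For $0\ne q\in W$, let $P^q$ be the open set where no $H_v$ contains $q$. These sets cover $P$. Take $q$ as the last basis vector and write $\gamma_e=(x_e,z_e)$ with $x_e\in\CC^{n-1}$. On $P^q$, the hyperplane $H_v$ is the graph of a linear form $u_v$ on $\CC^{n-1}$. Eliminate $z_e$ for each element with an end. Over $P^q$, the scheme $Z_G$ becomes the product of an affine space with the scheme defined by \eqref{eq:system} for $Q=\cL$, in the variables $u$ and $x$.

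\begin{lemma}\label{lem:perturb}
Let $\cQ$ be a partition of $\cL$.
\begin{itemize}
\item[\rm(i)] If $U\subseteq\cL$ is not contained in a block, then every $\Theta_{U,T}(\,\cdot\,;q)$ vanishes on $Y_{G/\cQ}$.
\item[\rm(ii)] Suppose that a point of $Z_G$ over $P^q\cap P^\circ_\cQ$ satisfies $x_{E[Q]}\in\Lambda_Q$ for some block $Q$. Then it lies in $Y_{G/\cQ'}$ for a partition $\cQ'$ strictly finer than $\cQ$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $q\ne0$. Over the dense set $P^q\cap P^\circ_\cQ$, the forms $u_v$ with $v\in U$ are a nonconstant solution of \eqref{eq:system}. Hence $\theta_{U,T}(x)=0$.

(ii) Take a nonconstant solution $u'$ on $Q$ and extend it by zero. For small $\varepsilon\ne0$, the tuple $u+\varepsilon u'$ lies in $P^\circ_{\cQ'}$, where $\cQ'$ splits $Q$ according to the values of $u'$. The equations of the links inside blocks of $\cQ$ still hold. For every other link we have $u_v-u_w\ne0$, so $x_e$ can be moved continuously in $\varepsilon$ to satisfy its equation.
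\end{proof}

\begin{proposition}\label{prop:matroid}
A general point of $\pi(Y_G)$ realizes $N_G$, and $\pi(Y_G)=V_{N_G}$.
\end{proposition}

\begin{proof}
Take general hyperplanes $H_v$, and general vectors $\gamma_e$ in $D_e=\bigcap_{v:\,e\in E_v}H_v$. The circuits of $N_G$ are dependent in $\gamma$. Let $B$ contain no circuit, so that $|B|\le n$. We check (F1) for $B'\subseteq B$.

Since $\dim D_e\ge n-2$, only the sizes $n-1$ and $n$ matter. A failure for $|B'|=n-1$ means that all $D_e$ equal one subspace of codimension two. Then $B'$ consists of links with the same ends, which is excluded.

A failure for $|B'|=n$ means that the projective subspaces $\PP(D_e^\perp)$, $e\in B'$, have a common point. This point is not one of the $f_v$, since otherwise $B'\subseteq E_v$. So all these subspaces are lines joining two of the general points $f_v$, and distinct ones have no end in common. For $n\ge4$ such lines are skew, so they all coincide and again $B'\subseteq E_v$. For $n=3$ no two links of $B'$ have the same ends. We then have three lines through six general points, and they are not concurrent. This proves the first claim.

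Conversely, let $\gamma$ be any realization of $N_G$. If $v\ne w$ and both $E_v$ and $E_w$ have rank $n-1$, then $E_v\cup E_w$ has rank $n$, because this holds at a general point of $\pi(Y_G)$. If $E_v$ has smaller rank, infinitely many hyperplanes contain its vectors. So we can choose pairwise distinct hyperplanes $H_v$ for $\gamma$, and $\gamma\in\pi(Y_G)$.
\end{proof}

\section{Decomposition of circuit ideals}\label{sec:circ}

The following theorem is the core of the paper. Its proof is in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $G$ be a graph.
\begin{itemize}
\item[\rm(i)] The ideal $I_G$ is radical.
\item[\rm(ii)] The prime ideal $I_{N_G}$ is generated by $I_G$ and the polynomials $\Theta_{Q,T}(X;q)$, where $|Q|\ge2$, the set $T$ is a disjoint union of $n-1$ spanning trees of $Q$, and $q\in W$.
\item[\rm(iii)] The variety $V_{N_G}$ has rational singularities.
\end{itemize}
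\end{theorem}

Taking the coefficients of $\Theta_{Q,T}(X;q)$ as a polynomial in $q$ gives a finite generating set in (ii). Applied to $G_M/\cQ$, the theorem describes each $I_{M(\cQ)}$. It remains to select the minimal primes. This could be done with \cite{Liw,DLLM}, but a direct argument is short.

\begin{theorem}\label{thm:decomp}
Let $M$ be a tame paving matroid of rank $n$. Then $I_{\cC(M)}=\bigcap_\cQ I_{M(\cQ)}$, taken over the admissible partitions, is an irredundant prime decomposition. For admissible $\cQ$, the variety $V_{M(\cQ)}$ is rational of dimension
\[
(n-1)|\cQ|+\sum_{e\in E}(n-c_e),
\]
where $c_e$ is the number of ends of $e$ in $G_M/\cQ$.
\end{theorem}

\begin{proof}
Put $G=G_M$. By Theorem~\ref{thm:main}(i), it suffices to decompose $\pi(Z_G)$. By Proposition~\ref{prop:matroid}, we have $\pi(Y_{G/\cQ})=V_{M(\cQ)}$.

\smallskip\noindent\textbf{Covering.} If a block $Q$ violates (A1), then $\Lambda_Q$ is the whole space, by Lemma~\ref{lem:trees}. Lemma~\ref{lem:perturb}(ii) then puts $Y_{G/\cQ}$ inside the union of the varieties of strictly finer partitions. Hence the partitions satisfying (A1) cover $Z_G$.

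Suppose that $\cQ$ satisfies (A1) but not (A2), so that all elements of some $E_v$ are links to a block $Q\not\ni v$. Then $v$ has no link in its own block, and by (A1) that block is $\{v\}$. Let $\cQ'$ be obtained by merging $\{v\}$ with $Q$. It satisfies (A1), since $|E_v|\ge n$. Replacing $H_v$ by the hyperplane of $Q$ shows that $V_{M(\cQ)}\subseteq V_{M(\cQ')}$. Repeating this step ends at an admissible partition.

\smallskip\noindent\textbf{Irredundancy.} Let $\cQ$ be admissible and let $\gamma\in V_{M(\cQ)}$ be general. By (A2) and $n-1\ge2$, each $E_v$ has an $(n-1)$-subset that does not consist of links of $G/\cQ$ with the same ends. This subset is independent in $M(\cQ)$. So $\gamma$ determines all the hyperplanes, and $\pi^{-1}(\gamma)$ is a single point, lying over $P^\circ_\cQ$. Thus $\pi$ is birational on $Y_{G/\cQ}$, which gives rationality and the dimension.

If $\gamma\in V_{M(\cQ')}$, then this point lies in $Y_{G/\cQ'}$, so $\cQ'$ refines $\cQ$. Suppose that $\cQ'$ splits a block $Q$ of $\cQ$. By Lemma~\ref{lem:perturb}(i), all $\Theta_{Q,T}$ vanish at $\gamma$. But the vectors $\gamma_e$, $e\in E[Q]$, are general in one hyperplane. So (A1), Lemma~\ref{lem:trees} and \eqref{eq:restrict} show that some $\Theta_{Q,T}$ does not vanish there. Hence $\cQ'=\cQ$.
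\end{proof}

\begin{example}
Let $L_m$ be the matroid of the intersection points of $m\ge4$ general lines in the plane. Its graph is the complete graph $K_m$. Now $K_j$ has two disjoint spanning trees exactly when $j=1$ or $j\ge4$, and (A2) excludes blocks of size $m-1$. So the decomposition in \cite[Theorem D]{Liw} holds for the ideal $I_{\cC(L_m)}$ itself.
\end{example}

\section{Decomposition of CI ideals}\label{sec:grid}

The graph of $G_{k,l}$ is the complete bipartite graph $K_{k,l}$. We recall a standard fact about it.

\begin{lemma}\label{lem:Kab}
Let $a+b\ge1$ and $h\ge1$. Then $K_{a,b}$ has $h$ edge-disjoint spanning trees if and only if $ab\ge h(a+b-1)$.
\end{lemma}

\begin{proof}
Necessity follows by counting edges, and the case $ab=0$ is clear. Otherwise, apply a uniformly random automorphism to a spanning tree. By edge-transitivity, each edge belongs to the result with probability $(a+b-1)/ab\le1/h$. Given a partition into $m$ blocks, every spanning tree has at least $m-1$ edges between different blocks. So the graph has at least $h(m-1)$ such edges, and (F2) applies.
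\end{proof}

\begin{theorem}\label{thm:grid}
Let $k,l\ge n\ge3$. The ideal $I_{\Delta^{n,n}}$ has the prime decomposition stated in Theorem~\ref{B}. If the blocks $Q\in\cQ$ have $a_Q$ rows and $b_Q$ columns, then
\[
\dim V_{G_{k,l}(\cQ)}=(n-1)|\cQ|+(n-2)kl+\sum_{Q\in\cQ}a_Qb_Q.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:decomp}. Lemma~\ref{lem:Kab} translates (A1). A row outside a block is covered by that block exactly when the block contains all columns, and symmetrically. This translates (A2). Finally, $c_e=1$ for the $\sum a_Qb_Q$ entries whose row and column lie in the same block, and $c_e=2$ for the others.
\end{proof}

\begin{corollary}
The ideal $I_{\Delta^{n,n}}$ is prime if and only if $kl<(n-1)(k+l-1)$. Otherwise the number of its minimal primes is
\[
1+k!\,l!\,[x^ky^l]\exp\Big(\sum\frac{x^ay^b}{a!\,b!}\Big),
\]
where the sum is over $(a,b)\ne(0,0)$ with $0\le a<k$, $0\le b<l$ and $ab\ge(n-1)(a+b-1)$.
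\end{corollary}

\begin{proof}
For $a+b\ge2$, the inequality $ab\ge(n-1)(a+b-1)$ is equivalent to
\[
a,b\ge n\quad\text{and}\quad(a-n+1)(b-n+1)\ge(n-1)(n-2).
\]
This condition is monotone in $a$ and $b$. If it fails for $(k,l)$, only the discrete partition is admissible. If it holds, the partition with one block is admissible too, and the exponential formula counts the partitions with several blocks.
\end{proof}

\begin{example}
For $n=3$ and $(k,l)=(3,4)$ there are two components, both of dimension $26$. One has ideal $I_3(X)$. The ideal of the other is generated by $16$ cubics and the $28$ coefficients of a single lifting polynomial, which has degree $12$ in $X$ and degree $6$ in $q$. This is the case computed in \cite{PS}.

For $n=4$, the ideal is prime for $(k,l)=(5,5)$ and $(4,8)$. It has two minimal primes for $(5,6)$, and $44$ for $(6,7)$.
\end{example}

\section{Universality for the remaining parameters}\label{sec:univ}

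We now prove Theorem~\ref{C}. Put $a=t-1$ and $b=s-1$. After transposing the grid we may assume $a\le b$. The hypothesis on $(s,t)$ then gives
\begin{equation}\label{eq:range}
1\le a\le n-2,\qquad 2\le b\le n-1.
\end{equation}
The plan is to encode a plane configuration in the spans of the rows and columns, and to repeat each span so often that no other deformation is possible.

\subsection{A plane configuration}

Let $\Pi=\CC^3$. Given finitely many marked points and lines in $\PP(\Pi)$, their \emph{incidence scheme} parametrizes tuples of distinct points and distinct lines with the same incidences and non-incidences. When needed, we represent marked points by vectors and marked lines by covectors. Fix $\cX$ and take $\cR$ from (F6).

\begin{lemma}\label{lem:plane}
There is a configuration whose incidence scheme $\cI$ is an open subscheme of $\cR\times(\PP^2)^3$ mapping onto $\cR$, and such that the following hold at every complex point of $\cI$.
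\begin{itemize}
\item[\rm(P1)] Each marked point lies on at least two marked lines, and each marked line contains at least two marked points.
\item[\rm(P2)] If a function on the marked points agrees with a linear form on each marked line, then it agrees with a linear form on $\Pi$.
\item[\rm(P3)] If a function on the marked lines agrees with a linear form on the pencil through each marked point, then it agrees with a linear form on $\Pi^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Mark the points of a realization and all lines joining two of them. The resulting incidence scheme is $\cR$. Add a general triangle with vertices $q_1,q_2,q_3$, marking its vertices and sides. For each original point $p$, mark the lines $q_1p$ and $q_2p$ and the point $p'=q_1p\cap q_2q_3$. For a general triangle there are no incidences besides those in this construction. Apart from the $q_i$, each new object is the join or meet of two distinct earlier ones. This gives the description of $\cI$, and (P1) is clear.

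For (P2), subtract a linear form so that the function vanishes at $q_1,q_2,q_3$. It then vanishes at each $p'\in q_2q_3$, and hence at each $p\in q_1p'$. For (P3), arrange that the function vanishes on the three sides. The pencils at $q_1$ and $q_2$ show that it vanishes on $q_1p$ and $q_2p$. The pencil at $p$ then shows that it vanishes on all original lines through $p$.
\end{proof}

\subsection{Encoding the configuration in the grid}

Write $W=\Pi\oplus W_0$ with $W_0=\langle\be_4,\dots,\be_n\rangle$, and fix $c\in\cI(\CC)$ above $z$. The \emph{marked vectors} are $\be_4,\dots,\be_n$ and the vectors of the marked points. The \emph{marked covectors} are $\be_4^*,\dots,\be_n^*$ and the covectors of the marked lines, extended by zero on $W_0$.

A subspace is \emph{standard} if it has the form $U\oplus\langle\be_i:i\in F\rangle$, where $F\subseteq\{4,\dots,n\}$ and $U$ is zero, a marked point, a marked line or $\Pi$. By (P1), a standard subspace is spanned by marked vectors and cut out by marked covectors. Also, between two nested standard subspaces there are standard subspaces of all intermediate dimensions.

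Assign to each row $i$ a standard subspace $A_i$ of dimension $a$, and to each column $j$ a standard subspace $B_j$ of dimension $b$. Do this so that every standard subspace of dimension $a$ is used for at least $2n$ rows, and every one of dimension $b$ for at least $2n$ columns. This is possible for all large $k$ and $l$.

The relative position of any two marked objects is prescribed on $\cI$. So each $A_i\cap B_j$ is a subbundle of the trivial bundle $W$ over the scheme $\cI$. Let $\cE\to\cI$ be the vector bundle $\bigoplus_{i,j}A_i\cap B_j$.

Let $\Gamma$ be the space of invertible $n\times n$ matrices whose diagonal blocks, of sizes $3,1,\dots,1$, are identity matrices. It is open in an affine space. With $\cV=\Spec\QQ[X]/I_{\Delta^{s,t}}$, we obtain a morphism over $\QQ$,
\[
\Phi:\Gamma\times\cE\longrightarrow\cV,\qquad(g,\gamma)\longmapsto(g\gamma_{ij})_{i,j}.
\]

A general $\gamma$ in the fibre $\cE_c$ has the following two properties.
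\begin{itemize}
\item[(G1)] The vectors of row $i$ span $A_i$, and those of column $j$ span $B_j$.
\item[(G2)] Let $A$ and $B$ be standard of dimensions $a$ and $b$. Let $\lambda_i$ and $\mu_j$ be linear forms on $A\cap B$, given for all $i,j$ with $A_i=A$ and $B_j=B$. If $\lambda_i(\gamma_{ij})=\mu_j(\gamma_{ij})$ for all such $i,j$, then all these forms are equal.
\end{itemize}
Indeed, each marked vector in $A_i$ lies in some $B_j$, and $A_i\cap B_j$ is spanned by $2n$ general vectors of row $i$. This gives (G1) for rows, and columns are symmetric. Property (G2) follows from Lemmas~\ref{lem:trees} and~\ref{lem:Kab} with $H=A\cap B$.

Fix such a $\gamma$. Let $(R,\mathfrak m)$ be an Artin local $\CC$-algebra, and let $\tilde\gamma\in\cV(R)$ be a deformation of $\gamma$. By (G1) and the vanishing of the minors, the vectors of each row or column span a free direct summand of $R^n$. We call these summands \emph{slices}. The reduction of a slice $\tilde D$ is the corresponding standard subspace $D$.

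\begin{lemma}\label{lem:deform}
The marked vectors $w$ and covectors $\xi$ have deformations $\tilde w$ and $\tilde\xi$ over $R$ such that, for every slice $\tilde D$,
\[
w\in D\ \Longrightarrow\ \tilde w\in\tilde D,\qquad\xi(D)=0\ \Longrightarrow\ \tilde\xi(\tilde D)=0.
\]
\end{lemma}

\begin{proof}
We use induction on the length of $R$, the case $R=\CC$ being trivial. Choose a nonzero ideal $J\subseteq\mathfrak m$ with $\mathfrak mJ=0$, and deformations $\hat w,\hat\xi$ over $R$ that have the required properties modulo $J$. We apply (P2), (P3) and (G2) coordinatewise to maps with values in the vector space $J$.

\smallskip\noindent\textbf{Covectors.} Fix $\xi$. For each slice with $D\subseteq\ker\xi$, the form $\hat\xi$ maps $\tilde D$ into $J$. So it induces a linear map $D\to J$. Call this map $\lambda_i$ for row $i$ and $\mu_j$ for column $j$. When both are defined,
\[
\lambda_i(\gamma_{ij})=\hat\xi(\tilde\gamma_{ij})=\mu_j(\gamma_{ij}).
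\]
By (G2), $\lambda_i=\mu_j$ on $A_i\cap B_j$.

Every marked vector $w\in\ker\xi$ lies in some $A_i\subseteq\ker\xi$ and in some $B_j\subseteq\ker\xi$. Hence all these maps that are defined at $w$ take the same value $\eta(w)$ there. Since $b\ge2$, each marked line in $\ker\xi$ lies in some $B_j\subseteq\ker\xi$, so $\eta$ is linear on that line. The space $\ker\xi\cap\Pi$ is a marked line or all of $\Pi$. Using (P2) in the second case, we see that $\eta$ extends to a linear map $W\to J$. Then $\tilde\xi=\hat\xi-\eta$ vanishes on every slice with $D\subseteq\ker\xi$, because $D$ is spanned by marked vectors.

\smallskip\noindent\textbf{Vectors.} Fix $w$. For each slice with $w\in D$, the class of $\hat w$ in $R^n/\tilde D$ is an element $\delta_D\in J\otimes W/D$. For marked $\xi$ vanishing on $D$, we have $\tilde\xi(\hat w)=\xi(\delta_D)$. Every marked $\xi$ with $\xi(w)=0$ vanishes on some such $D$. So $\xi\mapsto\tilde\xi(\hat w)$ is a $J$-valued function on these covectors.

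Let $p$ be a marked point with $w\in p\oplus W_0$. Since $1\le a\le n-2$, there is a row with $w\in A_i\subseteq p\oplus W_0$. Hence our function is linear on the pencil of marked lines through $p$. If $w$ represents $p$, these are the only marked lines that occur. If $w$ is one of $\be_4,\dots,\be_n$, this holds for all $p$ and (P3) applies. In both cases there is $\delta\in J\otimes W$ with $\tilde\xi(\hat w)=\xi(\delta)$ whenever $\xi(w)=0$.

Put $\tilde w=\hat w-\delta$. For a slice with $w\in D$, the class of $\tilde w$ in $J\otimes W/D$ is killed by all marked covectors vanishing on $D$. So this class is zero, and $\tilde w\in\tilde D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
We first show that every deformation $\tilde\gamma$ comes from $\Gamma\times\cE$. Take $\tilde w$ and $\tilde\xi$ from Lemma~\ref{lem:deform}. If $\xi(w)=0$, some slice lies between $w$ and $\ker\xi$, so $\tilde\xi(\tilde w)=0$.

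There is $g\in\Gamma(R)$, congruent to the identity, that sends $R\otimes\Pi$ to $\bigcap_{i\ge4}\ker\tilde\be_i^*$ and each $R\be_i$, $i\ge4$, to $R\tilde\be_i$. Apply $g^{-1}$ to all the data. The deformed marked points now lie in $R\otimes\Pi$, the deformed marked lines vanish on $W_0$, and all prescribed incidences hold. They define a point $\tilde c\in\cI(R)$ deforming $c$. By Nakayama's lemma, each slice is spanned by the $\tilde w$ with $w\in D$. So it is the corresponding standard subspace at $\tilde c$. Therefore $g^{-1}\tilde\gamma\in\cE(R)$.

Next, $\Phi$ is a monomorphism on the open set where (G1) holds. Indeed, over any local ring, the tuple $g\gamma$ determines the spans $gA_i$ and $gB_j$. Intersecting the $gA_i$ with $w\in A_i$ gives the line spanned by $gw$, for each marked vector $w$. This determines $g\Pi$ and the lines $g\langle\be_i\rangle$ for $i\ge4$. Since the diagonal blocks of $g$ are fixed, it determines $g$, and then the point of $\cE$.

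It follows that $\Phi$ induces an isomorphism of completed local rings at $(1,\gamma)$. So it is an \'etale monomorphism, hence an open immersion, on a neighbourhood of this point defined over $\QQ$. By Lemma~\ref{lem:plane} and (F6), the scheme $\Gamma\times\cE$ is locally isomorphic, over $\cX$, to an open subscheme of some $\cX\times\mathbb A^N$. The point $(1,\gamma)$ lies above $z$, and the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{D}}]
For $s=t=n\ge3$, statements (b), (c) and (d) follow from Theorem~\ref{thm:decomp}. For $s=t=2$ and any $n\ge2$, Fink \cite{Fink} proved that the ideal is radical. He also showed that each component consists of the tuples that vanish outside a family of disjoint rectangles of the grid and have rank at most one on each rectangle. Such a variety is rational, and it is the matroid variety of its general point.

If (a) fails, we apply Theorem~\ref{C} three times. For $\cX=\Spec\QQ[\varepsilon]/(\varepsilon^2)$, the ideal is not radical. For an affine curve $\cX$ of genus one, some component dominates $\cX$ and is not rational. For $\cX=\Spec\QQ(\sqrt{-1})$, complex conjugation exchanges two distinct components. These are not matroid varieties, since matroid varieties are stable under conjugation.
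\end{proof}

\subsection{Sharpness of tameness}

\begin{proposition}\label{prop:three}
For every $\cX$ as in Theorem~\ref{C} and $z\in\cX(\CC)$, there is a paving matroid $M$ of rank three, with every element in at most three dependent hyperplanes, such that $\Spec\QQ[X]/I_{\cC(M)}$ satisfies the conclusion of that theorem.
\end{proposition}

\begin{proof}
By duality, view $\cR$ as a scheme of arrangements of planes $H_v\subset\CC^3$. Let $\tau_1,\dots,\tau_m$ be the dependent triples, and put $m'=\max(m,4)$. For each $v$ take vertices $(v,1),\dots,(v,m')$, with one link between each pair of them. For each $i\le m$ add one element lying on the three vertices $(v,i)$ with $v\in\tau_i$. The sets of elements on the vertices have size at least three and meet pairwise in at most one element. So they are the dependent hyperplanes of a paving matroid $M$.

In its circuit scheme, impose the open conditions that each of these sets spans a plane $H_{v,i}$, and that for each $v$ some lifting polynomial of the corresponding $K_{m'}$ is invertible. A maximal minor of \eqref{eq:system} is then locally a unit. So $H_{v,i}=H_v$ is independent of $i$, scheme-theoretically. Require also that the vectors of the added elements are nonzero, and that the determinants of the triples other than the $\tau_i$ are invertible. The nonzero vectors force the determinants of the $\tau_i$ to vanish.

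What remains is an open subscheme of a vector bundle over $\cR$. It meets every fibre, because $K_{m'}$ has two disjoint spanning trees. Now use (F6).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that $Z_G$ is reduced and that $S/I_G$ is its ring of global functions. For one vertex this is (F5). For several vertices, the equations of $Z_G$ need not form a regular sequence, and we have to control their Koszul homology. We do this with a filtration indexed by partitions.

\subsection{Local structure}

\begin{lemma}\label{lem:reduced}
The scheme $Z_G$ is reduced, and $Y_G$ has rational singularities.
\end{lemma}

\begin{proof}
In a chart, we must study the ideal $J\subset\CC[u,x]$ generated by the forms $(u_v-u_w)(x_e)$, where $e$ runs over the links. Give all the variables $u$ the same degree $\epsilon_0$, and give the entries of $x_e$ the degree $\epsilon_e$. For each link, adjoin a vector $\omega_e$ of $n-1$ new variables of degree $\epsilon_0$.

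The ideal $J_0=(\omega_e\cdot x_e)_e$ is a complete intersection. So it has the same multigraded Hilbert series as $J_1=(\omega_{e,1}x_{e,1})_e$. List the variables of degree $\epsilon_0$ as $y_1,y_2,\dots$, and put
\[
J_2=\Big(y_j\prod_{e\in F}x_{e,1}\ :\ F\text{ a set of links},\ 1\le j\le|F|\Big).
\]
Fix a monomial in the variables $x$ that is divisible by exactly $m$ of the $x_{e,1}$. For both $J_1$ and $J_2$, the monomials in $y$ that multiply it into the ideal generate an ideal of $m$ variables. So $J_1$ and $J_2$ have the same Hilbert series. Since $J_2$ is radical and Borel-fixed, $J_0$ is Cartwright--Sturmfels.

We obtain $J$ from $J_0$ by factoring out the entries of $\omega_e-(u_v-u_w)$, which are linear forms of degree $\epsilon_0$. By (F3), $J$ is Cartwright--Sturmfels and hence radical.

The product of the forms $u_{v,1}-u_{w,1}$ over all pairs $v\ne w$ vanishes on every $Y_{G/\cQ}$ except $Y_G$. So the colon of $J$ by this product is the prime ideal of $Y_G$ in the chart, and it is Cartwright--Sturmfels by (F3). Adjoin one variable of each degree. We get an irreducible subvariety of a product of projective spaces that contains the zero set of this prime as an open subset. Its multidegrees are those of a radical Borel-fixed ideal, so they are $0$ or $1$. Now apply (F4).
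\end{proof}

\subsection{A filtration}

Since $P\times W^E\to P$ is affine, we regard $\cO_{Z_G}$, $\cO_{Y_G}$ and their ideals as quasi-coherent sheaves on $P$.

Fix a partition $\cQ$. On $P_\cQ$, each block $Q$ has a tautological bundle of hyperplanes $H_Q$. Let $\cS_Q$ be the sheaf of polynomial functions on the bundle $H_Q^{E[Q]}$, and let $\cA_Q\subseteq\cS_Q$ be the subsheaf given fibrewise by $\mathfrak a_Q$. Both are associated with representations of $\mathrm{GL}_{n-1}$. By complete reducibility, $\cA_Q$ is a direct summand of $\cS_Q$ as an $\cO_{P_\cQ}$-module. Put $\cS_\cQ=\bigotimes_Q\cS_Q$ and $\cA_\cQ=\bigotimes_Q\cA_Q$.

On $Y_{G/\cQ}$, the vectors of the links inside blocks range freely over the bundles $H_Q$. Hence
\[
\cO_{Y_{G/\cQ}}=\cS_\cQ\otimes\cN_\cQ,
\]
where $\cN_\cQ=\cO_{Y_{G''}}$ and $G''$ is obtained from $G/\cQ$ by deleting those elements. The sheaf $\cN_\cQ$ is torsion-free on $P_\cQ$ and locally free on $P^\circ_\cQ$. Define
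\[
\cB_\cQ=\cA_\cQ\otimes\cN_\cQ.
\]
This is an ideal of $\cO_{Y_{G/\cQ}}$, and it is a direct summand of $\cO_{Y_{G/\cQ}}$ as an $\cO_P$-module.

Call a set $\Sigma$ of partitions \emph{closed} if it contains all coarsenings of its members. For such a set, let $\cF_\Sigma\subseteq\cO_{Z_G}$ be the ideal of functions that vanish on $Y_{G/\cQ}$ for all $\cQ\notin\Sigma$. By Lemma~\ref{lem:reduced}, $\cF_\emptyset=0$. If $\Sigma_0$ is the set of all partitions except the discrete one, then $\cO_{Z_G}/\cF_{\Sigma_0}=\cO_{Y_G}$.

\begin{lemma}\label{lem:filtration}
Let $\Sigma$ be closed, and let $\cQ\in\Sigma$ have no strict refinement in $\Sigma$. Then restriction to $Y_{G/\cQ}$ gives an exact sequence
\[
0\longrightarrow\cF_{\Sigma\setminus\{\cQ\}}\longrightarrow\cF_\Sigma\longrightarrow\cB_\cQ\longrightarrow0.
\]
Moreover, all products
\begin{equation}\label{eq:products}
\prod_{Q\in\cQ}\Theta_{Q,T_Q}(X;q_Q),\qquad q_Q\in W,
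\end{equation}
are global sections of $\cF_\Sigma$.
\end{lemma}

\begin{proof}
The kernel of the restriction is $\cF_{\Sigma\setminus\{\cQ\}}$ by definition. A partition outside $\Sigma$ is not a coarsening of $\cQ$, so it separates two vertices of some block of $\cQ$. By Lemma~\ref{lem:perturb}(i), the products \eqref{eq:products} are therefore sections of $\cF_\Sigma$. On the chart $P^q$, the products with all $q_Q=q$ generate the ideal $\cB_\cQ$, by Lemma~\ref{lem:trees}(i). So the image of $\cF_\Sigma$ contains $\cB_\cQ$.

Conversely, let $g$ be a section of $\cF_\Sigma$ on $P^q$. It vanishes on the varieties of all strict refinements of $\cQ$. By Lemma~\ref{lem:perturb}(ii), on each fibre over $P^q\cap P^\circ_\cQ$ it vanishes on the union of the sets $\{x_{E[Q]}\in\Lambda_Q\}$. The ideals $\mathfrak a_Q$ involve disjoint sets of variables, so the ideal of this union is generated by $\bigotimes_Q\mathfrak a_Q$. Hence the image of $g$ in $(\cS_\cQ/\cA_\cQ)\otimes\cN_\cQ$ vanishes on $P^q\cap P^\circ_\cQ$. This sheaf is torsion-free on $P_\cQ$, so the image is zero. Thus $g$ restricts to a section of $\cB_\cQ$.
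\end{proof}

\subsection{Vanishing of cohomology}

For $\alpha\in\mathbb N^\cL$, write $|\alpha|=\sum_v\alpha_v$, and let $\epsilon_v$ be the unit vectors. Call a quasi-coherent sheaf $\cF$ on $P$ \emph{regular} if
\[
H^j(P,\cF(-\alpha))=0\qquad\text{for all }\alpha\in\mathbb N^\cL\text{ and }j\ge\max(1,|\alpha|).
\]
This is a form of the multigraded regularity of Maclagan and Smith \cite{MS}. Direct summands and extensions of regular sheaves are regular. So is the direct image of a regular sheaf under a diagonal $P_\cQ\hookrightarrow P$, because restricting $\cO(-\alpha)$ does not change $|\alpha|$.

The sheaf $\cO_P$ is regular. Indeed, if $H^j(\cO_P(-\alpha))\ne0$ with $j\ge1$, the K\"unneth formula gives $j=(n-1)m$ and $|\alpha|\ge nm>j$, where $m$ is the number of nonzero entries of $\alpha$.

Let $K_G$ be the Koszul complex of the sections $f_v(\gamma_e)$, for $v\in\cL$ and $e\in E_v$. Its term in degree $-i$ is a direct sum of sheaves $S\otimes\cO_P(-\beta)$ with $|\beta|=i$. Its cohomology sheaf in degree $0$ is $\cO_{Z_G}$. We write $\HH$ for hypercohomology on $P$.

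\begin{lemma}\label{lem:koszul}
We have $\HH^j(K_G(-\alpha))=0$ for $j\ge\max(1,|\alpha|)$. The natural map $S\to\HH^0(K_G)$ induces an isomorphism $S/I_G\cong\HH^0(K_G)$.
\end{lemma}

\begin{proof}
The contributions to $\HH^j(K_G(-\alpha))$ come from the groups $H^{j+|\beta|}(\cO_P(-\alpha-\beta))$. They vanish in the stated range because $\cO_P$ is regular.

For the second claim, let $K_v$ be the Koszul complex on $\PP(W^*)\times W^E$ of the sections $f_v(\gamma_e)$, $e\in E_v$, for one vertex $v$. These sections form a regular sequence, so (F5) gives $R\Gamma(K_v)\simeq S/I_n(X_{E_v})$. The complex $K_G$ is the external tensor product over $S$ of the $K_v$, whose terms are flat over $S$. By the K\"unneth formula, $R\Gamma(K_G)$ is the derived tensor product over $S$ of the rings $S/I_n(X_{E_v})$. Its cohomology in degree $0$ is $S/I_G$.
\end{proof}

Let $C_G$ be the kernel of the surjection of complexes $K_G\to\cO_{Z_G}$.

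\begin{proposition}\label{prop:vanish}
For every graph $G$ the following hold.
\begin{itemize}
\item[\rm(a)] $\HH^j(C_G(-\alpha))=0$ for all $\alpha\in\mathbb N^\cL$ and $j\ge|\alpha|$.
\item[\rm(b)] The sheaves $\cO_{Z_G}$ and $\cO_{Y_G}$ are regular.
\item[\rm(c)] $H^0(\cO_{Z_G})=S/I_G$, and the map $S\to H^0(\cO_{Y_G})$ is surjective.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\cL$, and assume the proposition for all graphs with fewer vertices.

\smallskip\noindent\textbf{Claim.} For every graph $G$ on $\cL$ and every closed $\Sigma\subseteq\Sigma_0$, the sheaf $\cF_\Sigma$ is regular.

By Lemma~\ref{lem:filtration}, this sheaf is an iterated extension of the sheaves $\cB_\cQ$ with $\cQ\in\Sigma$. Each $\cB_\cQ$ is a direct summand of $\cO_{Y_{G/\cQ}}$. The latter is regular, since $G/\cQ$ has fewer vertices. This proves the claim.

\smallskip\noindent\textbf{Proof of (a).} We use induction on the number of links. If there are none, the sections $f_v(\gamma_e)$ form a regular sequence, and $C_G$ is acyclic.

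Otherwise choose a link $e$ with ends $v$ and $w$. Let $G'$ be the graph in which $e$ has only the end $v$, and put $\varphi=f_w(\gamma_e)$. For a complex $C$, write $\Cone(C)$ for the cone of $\varphi:C(-\epsilon_w)\to C$. Then $K_G=\Cone(K_{G'})$, and there is an exact sequence
\[
0\longrightarrow\Cone(C_{G'})\longrightarrow K_G\longrightarrow\Cone(\cO_{Z_{G'}})\longrightarrow0.
\]
The last complex has cohomology $\cO_{Z_G}$ in degree $0$ and $\cF(-\epsilon_w)$ in degree $-1$, where $\cF\subseteq\cO_{Z_{G'}}$ is the annihilator of $\varphi$. So we have an exact triangle
\begin{equation}\label{eq:triangle}
\Cone(C_{G'})\longrightarrow C_G\longrightarrow\cF(-\epsilon_w)[1].
\end{equation}

On $Y_{G'/\cQ}$, the vector $\gamma_e$ ranges freely over $H_v$. So $\varphi$ vanishes identically on $Y_{G'/\cQ}$ exactly when $v$ and $w$ lie in the same block. The scheme $Z_{G'}$ is reduced and the $Y_{G'/\cQ}$ are irreducible. Hence $\cF$ is the sheaf $\cF_\Sigma$ of $G'$, where $\Sigma$ is the set of partitions joining $v$ and $w$. By the claim, $\cF$ is regular.

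Let $j\ge|\alpha|$. Regularity of $\cF$ gives $H^{j+1}(\cF(-\alpha-\epsilon_w))=0$. The induction hypothesis for $G'$ gives
\[
\HH^j(C_{G'}(-\alpha))=0,\qquad\HH^{j+1}(C_{G'}(-\alpha-\epsilon_w))=0.
\]
So both outer terms of \eqref{eq:triangle}, twisted by $-\alpha$, have vanishing $\HH^j$. This proves (a).

\smallskip\noindent\textbf{Proof of (b) and (c).} Use the exact sequence $0\to C_G\to K_G\to\cO_{Z_G}\to0$. By (a) and Lemma~\ref{lem:koszul}, the sheaf $\cO_{Z_G}$ is regular. Since $\HH^0(C_G)=\HH^1(C_G)=0$, we also get
\[
H^0(\cO_{Z_G})=\HH^0(K_G)=S/I_G.
\]
The assertions on $Y_G$ follow from the claim and the sequence $0\to\cF_{\Sigma_0}\to\cO_{Z_G}\to\cO_{Y_G}\to0$.
\end{proof}

\subsection{End of the proof}

\begin{lemma}\label{lem:generate}
The restrictions of the products \eqref{eq:products} generate $H^0(\cB_\cQ)$ as an $S$-module.
\end{lemma}

\begin{proof}
Choose an $\cO_{P_\cQ}$-linear projection $\rho:\cS_\cQ\to\cA_\cQ$. By Proposition~\ref{prop:vanish}(c) for $G/\cQ$, the space $H^0(\cS_\cQ\otimes\cN_\cQ)$ is spanned by the images of monomials. Such an image has the form $\sigma\otimes\tau$, where $\sigma\in H^0(\cS_\cQ)$ and $\tau$ comes from a monomial in the variables of the elements outside the sets $E[Q]$. Applying $\rho\otimes1$, we see that $H^0(\cB_\cQ)$ is generated over $S$ by
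\[
H^0(\cA_\cQ)=\bigotimes_{Q\in\cQ}H^0(\PP(W^*),\cA_Q).
\]
It remains to treat one block $Q$. Put $m=|Q|-1$ and $S_Q=\CC[X_{E[Q]}]$.

Each $\theta_{Q,T}$ is a sum of products of $m$ determinants, and $\det H_Q^*\cong\cO(1)$. So Lemma~\ref{lem:trees}(i) gives a surjection
\[
\bigoplus_T\cS_Q(m)\longrightarrow\cA_Q.
\]
It comes from a surjection of $\mathrm{GL}_{n-1}$-representations. Hence it splits, and it is surjective on global sections.

The Koszul resolution of $\cS_Q(m)$ has sums of sheaves $S_Q\otimes\cO(m-i)$ in degree $-i$, and $H^i(\cO(m-i))=0$ for $i\ge1$. Therefore $H^0(\cS_Q(m))$ is generated over $S_Q$ by $H^0(\cO(m))$. This space is spanned by the sections $f(q)^m$ with $q\in W$. By \eqref{eq:restrict}, the section $f(q)^m$ in the summand $T$ maps to the restriction of $\Theta_{Q,T}(X;q)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
(i) By Proposition~\ref{prop:vanish}(c) and Lemma~\ref{lem:reduced}, $S/I_G$ is the ring of global functions of a reduced scheme.

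(ii) Let $J$ be the ideal generated by the polynomials in the statement. By Lemma~\ref{lem:trees}(ii), it contains every $\Theta_{Q,T}(X;q)$ with $|Q|\ge2$. Lemma~\ref{lem:perturb}(i) and Proposition~\ref{prop:matroid} give $J\subseteq I_{N_G}$. By Proposition~\ref{prop:vanish}(c), we have $I_{N_G}/I_G=H^0(\cF_{\Sigma_0})$.

We show by induction on $|\Sigma|$ that $H^0(\cF_\Sigma)\subseteq J/I_G$ for every closed $\Sigma\subseteq\Sigma_0$. This is clear for $\Sigma=\emptyset$. Otherwise choose $\cQ$ as in Lemma~\ref{lem:filtration}, and let $g\in H^0(\cF_\Sigma)$. By Lemmas~\ref{lem:filtration} and~\ref{lem:generate}, we can subtract from $g$ an $S$-linear combination of the products \eqref{eq:products} so that the difference is a section of $\cF_{\Sigma\setminus\{\cQ\}}$. These products lie in $J$, since $\cQ$ has a block with at least two vertices. This completes the induction, and $I_{N_G}=J$.

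(iii) The variety $V_{N_G}$ is affine. So Proposition~\ref{prop:vanish}(b) and (c) say that $R\pi_*\cO_{Y_G}=\cO_{V_{N_G}}$. By Lemma~\ref{lem:reduced} and (F4), $V_{N_G}$ has rational singularities.
\end{proof}

\end{document}
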